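\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_N}
\numberwithin{equation}{section}

\title{Steady states, stable equilibria and traps for anisotropic Riesz particle systems with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ confined particles in $\R^d$ that repel through $W(x)=|x|^{-s}\Omega(x/|x|)$, $d-2<s<d$, together with the nonlocal porous medium equation that is their formal mean-field limit. We assume that the inverse of convolution with $W$ satisfies the maximum principle. For an explicit class of convex confinements, not necessarily quadratic, we prove that the equilibrium measure is the only steady state in the natural Sobolev space and that it attracts the variational solutions of the equation. We then show that particle configurations which are minimal under displacements of size $N^{-(d-s)/2d}$ converge to this measure. The same holds for all stable equilibria under an additional condition on $W$, which is satisfied near every kernel $|Mx|^{-s}$, and for isotropic kernels with harmonic confinement in the whole range $-2<s<d$. For analytic potentials with $s\ge0$ in these classes, the particle flow therefore selects the equilibrium measure from almost every initial configuration when $t\to\infty$ and then $N\to\infty$. Some additional condition is necessary: we give kernels for which the equation converges to equilibrium while the particle system has attracting states of diverging energy.
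\end{abstract}

\section{Introduction}

This paper concerns the large-time behaviour of the particle system
\begin{equation}\label{eq:ode}
\dot x_i=-\nabla U(x_i)-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
in $\R^d$, $d\ge2$. Here $U$ is a confining potential and, unless stated otherwise,
\begin{equation}\label{eq:W}
W(x)=|x|^{-s}\,\Omega\Big(\frac{x}{|x|}\Big),\qquad d-2<s<d,
\end{equation}
with $\Omega$ smooth, even and positive. Up to a factor $N$, \eqref{eq:ode} is the gradient flow of
\[
H_N(X)=\frac1{2N^2}\sum_{i\ne j}W(x_i-x_j)+\frac1N\sum_iU(x_i),\qquad X=(x_1,\dots,x_N).
\]
Its formal mean-field limit is
\begin{equation}\label{eq:pde}
\partial_tu=\nabla\cdot\big(u\nabla(W*u+U)\big),
\end{equation}
the Wasserstein gradient flow of $\E(\mu)=\frac12\iint W(x-y)\,d\mu\,d\mu+\int U\,d\mu$. For $\Omega\equiv1$ this is the porous medium equation with fractional pressure of Caffarelli and V\'azquez \cite{CV1,CV2}. Anisotropic kernels come from dislocation theory \cite{MRS,CMMRSV}. If $\widehat W>0$, then $\E$ has a unique minimizer $\overline\mu$, the equilibrium measure. For quadratic $U$ it is in many cases an explicit density on an ellipsoid \cite{CS24,FMMRSV}.

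Neither $H_N$ nor $\E$ is convex along displacements of mass, so no general principle drives either flow to $\overline\mu$. Nevertheless, running \eqref{eq:ode} for a long time is the usual way of computing $\overline\mu$; see for instance \cite[Section 9]{CS24}. We ask when this procedure is correct.

\medskip
{\bf 1. The equation: steady states.}
Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS} recently treated \eqref{eq:pde} with $U(x)=|x|^2$ and $s\le5$. They introduced the condition \eqref{hl}, which gives a maximum principle for the inverse $L$ of $f\mapsto W*f$, and proved that $\overline\mu$ is the only bounded continuous steady state. Assuming also $\Delta W>0$, they obtained convergence of solutions in H\"older norms. Their argument slides the explicit ellipsoidal profile against the steady state.

Limits of particle configurations are not known to be continuous, and for non-quadratic $U$ there is no explicit profile. Theorem~\ref{thm:steady} needs neither. We apply the maximum principle to
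\[
Z=x\cdot v-\Phi(v),\qquad v=-\nabla W*\rho,
\]
where $\Phi$ is a convex function chosen so that $Z$ vanishes on the support of the steady state $\rho$. This forces both $\rho$ and its effective potential to be monotone along one family of curves. The function $Z$ is a nonlocal $P$-function in the spirit of \cite{Sperb}. Maximum principles for convex functions of a Riesz field were used in \cite{ENV}, and the pointwise convexity inequality is that of \cite{CC}.

\medskip
{\bf 2. The particle system: equilibria.}
Global minimizers of $H_N$ converge to $\overline\mu$ \cite{Ser15,CP,Shu}, but the flow can only be expected to find a local minimizer. The mean-field limits of \cite{Due,Ser20} hold on bounded time intervals and do not describe the final state. Much less is known about non-minimizing equilibria. For planar Coulomb systems, Peszek and Rodiac \cite{PR}, following Schochet \cite{Sch}, pass to the limit in the first and second variation without identifying the limit. See \cite{RSW} for a related criticality statement for energy kernels, and \cite{GH} for singular critical points. At the continuum level, local minimizers in the $\infty$-Wasserstein distance were studied in \cite{BCLR,CDM,CS23}.

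Our main result, Theorem~\ref{thm:particles}, identifies the limit. It assumes no bound on the energy, the moments or the separation of the particles. The difficulty for $s>d-2$ is that moving one particle gives little information: when $\Delta W>0$, concentration \emph{increases} the trace of the Hessian. We test the Hessian with incompressible shear waves instead, and average over the wave vector. This is a static form of the computation behind the dissipation of negative Sobolev norms by Kraichnan noise \cite{CM,GGM}. It puts the limit in the Sobolev class of Theorem~\ref{thm:steady}. For $s<d-2$ we use the trace of the Hessian as in \cite{BCLR}, and adapt the rotation and radial arguments of \cite{CS23}.

\medskip
{\bf 3. Long-time limits and traps.}
Corollary~\ref{cor:flow} and Theorem~\ref{thm:pde} deduce that both flows select $\overline\mu$. Theorem~\ref{thm:traps} shows that anisotropy can separate them. There are kernels satisfying all the hypotheses of \cite{CGPS} for which straight chains of particles attract open sets of initial data. By Theorem~\ref{thm:particles}(i), such traps can be left by displacements that vanish as $N\to\infty$.

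We obtain no rate of convergence. Our sufficient condition for the absence of traps does not match the necessary one given by Theorem~\ref{thm:traps}. We also do not know whether Theorem~\ref{thm:steady} holds for every convex $U$.

\medskip
{\bf 4. Organization of the paper.}
Section~\ref{sec:main} contains the hypotheses and statements, and Section~\ref{sec:prelim} the auxiliary results. Steady states are treated in Section~\ref{sec:steady}, particle equilibria in Section~\ref{sec:particles}, the two flows in Section~\ref{sec:flows}, and traps in Section~\ref{sec:traps}.

\section{Main results}\label{sec:main}

Set $\sigma=(d-s)/2$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. For \eqref{eq:W} we have $\sigma\in(0,1)$ and $\widehat W(\xi)=|\xi|^{-2\sigma}\widetilde\Omega(\xi/|\xi|)$ with $\widetilde\Omega$ smooth. Let $L$ be the multiplier with symbol $\psi=1/\widehat W$. The condition of \cite{CGPS} is that $\widetilde\Omega$ does not vanish and
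\begin{equation}\label{hl}\tag{H$_L$}
Lf(x)=\pv\int\big(f(x)-f(y)\big)K_L(x-y)\,dy,\qquad K_L(h)=|h|^{-d-2\sigma}\omega_L\Big(\frac h{|h|}\Big),\quad\omega_L>0 .
\end{equation}
Here $\omega_L$ is smooth and even. By \cite[Lemma 10]{CGPS} and its proof, \eqref{hl} implies $\Omega>0$, $\widetilde\Omega>0$ and
\begin{equation}\label{eq:heat}
W=\int_0^\infty p_t\,dt,\qquad \widehat{p_t}=e^{-t\psi},\qquad p_t>0 .
\end{equation}

The confinement will satisfy $U\in C^3(\R^d)$, $U(0)=0$, $\nabla U(0)=0$, $\lambda I\le D^2U\le\Lambda I$ for some $0<\lambda\le\Lambda$, and
\begin{equation}\label{hu}\tag{H$_U$}
\text{the function $\Phi$ defined by }\ \Phi(\nabla U(x))=x\cdot\nabla U(x)\ \text{ is convex, with bounded Hessian.}
\end{equation}
All these requirements are understood when we cite \eqref{hu}. They hold for every positive definite quadratic form and, after recentring, for its small $C_c^\infty$ perturbations. For radial $U$, convexity of $\Phi$ means $U'U'''\le2(U'')^2$.

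The last hypothesis concerns the microscopic scale. We say that $W$ satisfies (H$_S$) if, possibly after replacing it by $W\circ M$ for some invertible matrix $M$,
\begin{equation}\label{hs}\tag{H$_S$}
\begin{gathered}
(d+1)|z|^2\Delta W(z)<2s(s+1)W(z)\qquad(z\ne0),\\
\int\big(|k|^2|\xi|^2-(k\cdot\xi)^2\big)\big(\widehat W(\xi)-\widehat W(\xi+k)\big)e^{-|k|^2/2}\,dk\ge0\qquad(\xi\ne0).
\end{gathered}
\end{equation}
By Proposition~\ref{prop:open}, \eqref{hl} and \eqref{hs} hold near every kernel $|Mx|^{-s}$.

Let $\mathcal P_2$ denote the probability measures with finite second moment. For $\rho\in\mathcal P_2\cap H^{1-\sigma}(\R^d)$, define $v=-\nabla W*\rho$ by $\widehat v=-i\xi\widehat W\widehat\rho$. Since $|\widehat\rho|\le1$ and $d+2>4\sigma$, we have $v\in H^\sigma(\R^d)$. We call $\rho$ a \emph{steady state} if
\begin{equation}\label{eq:steady}
\rho\,(v-\nabla U)=0\quad\text{a.e.}
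\end{equation}
The space $H^{1-\sigma}$ is the one controlled by the entropy dissipation of \eqref{eq:pde}.

\begin{theorem}[Uniqueness of steady states]\label{thm:steady}
Let $d-2<s<d$ and assume \eqref{hl} and \eqref{hu}. Then $\overline\mu$ is the only steady state in $\mathcal P_2\cap H^{1-\sigma}$. Moreover, $\nabla U(\supp\overline\mu)$ is star-shaped about the origin.
\end{theorem}

A configuration $X$ of distinct points is a \emph{stable equilibrium} if $\nabla H_N(X)=0$ and $D^2H_N(X)\ge0$. Every local minimizer with distinct points is one. We call $X$ an \emph{$r$-minimizer} if $H_N(X)\le H_N(Y)$ whenever $\max_i|y_i-x_i|\le r$. We write $\mu_X=\frac1N\sum_i\delta_{x_i}$, and $W_2$ for the quadratic Wasserstein distance.

\begin{theorem}[Limits of particle equilibria]\label{thm:particles}
Let $X^N$ be configurations of $N\to\infty$ points in one of the following situations.
\begin{enumerate}
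\item[(i)] $d-2<s<d$, \eqref{hl} and \eqref{hu} hold, and $X^N$ is a $cN^{-\sigma/d}$-minimizer for a fixed $c>0$.
\item[(ii)] $d-2<s<d$, \eqref{hl}, \eqref{hs} and \eqref{hu} hold, and $X^N$ is a stable equilibrium.
\item[(iii)] $s=d-2$, $W(x)=|Mx|^{2-d}$ (or $-\log|Mx|$ if $d=2$) with $M$ invertible, \eqref{hu} holds, and $X^N$ is a stable equilibrium.
\item[(iv)] $-2<s<d-2$, $W(x)=|x|^{-s}/s$ (or $-\log|x|$ if $s=0$), $U(x)=|x|^2/2$, and $X^N$ is a stable equilibrium.
\end{enumerate}
Then $W_2(\mu_{X^N},\overline\mu)\to0$ and $H_N(X^N)\to\E(\overline\mu)$.
\end{theorem}

In particular, for the isotropic kernel with harmonic confinement, stable equilibria converge to $\overline\mu$ for every $s\in(-2,d)$.

\begin{corollary}[Long-time limit of the particles]\label{cor:flow}
Let $W$ and $U$ be as in (ii), (iii) or (iv), with $s\ge0$. Suppose that $U$ is real analytic on $\R^d$ and $W$ on $\R^d\setminus\{0\}$. For every $N$ and almost every initial configuration, the solution of \eqref{eq:ode} converges to a stable equilibrium. Hence
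\[
\lim_{N\to\infty}\ \operatorname*{ess\,sup}_{X(0)\in\R^{dN}}\ \lim_{t\to\infty}W_2(\mu_{X(t)},\overline\mu)=0 .
\]
\end{corollary}

\begin{theorem}[Long-time limit of the equation]\label{thm:pde}
Let $d-2<s<d$. Assume \eqref{hl}, \eqref{hu}, and $\Delta W>0$ away from the origin. Let $u$ be a weak solution of \eqref{eq:pde} given by \cite[Theorem 1]{CGPS}, with initial datum in $\mathcal P_2$ of finite energy and entropy. Then $u(t)\to\overline\mu$ narrowly as $t\to\infty$.
\end{theorem}

The condition $\Delta W>0$, called (H$_A$) in \cite{CGPS}, appears only because the existence theorem is stated under it.

\begin{theorem}[Traps]\label{thm:traps}
\begin{enumerate}
\item[(i)] Let $W$ be as in \eqref{eq:W}, and suppose $D^2W(\tau)\ge0$ for some $\tau\ne0$. Let $U(x)=\frac12x\cdot Qx$, where $Q$ is positive definite and $Q\tau$ is parallel to $\nabla W(\tau)$; such $Q$ exist. Then for every $N$ there is a critical point $X^N$ on the line $\R\tau$ with $D^2H_N(X^N)>0$. If $s\ge1$, then $H_N(X^N)\to\infty$.
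\item[(ii)] For $d=2$ and $s<2$ close to $2$, the kernel $W=|x|^{-s}(1-\frac12\cos2\theta)$ satisfies \eqref{hl} and $\Delta W>0$. Part (i) applies to it with $\tau=e_1$ and $U(x)=|x|^2$.
\end{enumerate}
\end{theorem}

For the kernel in (ii), the conclusion of Theorem~\ref{thm:pde} holds and that of Corollary~\ref{cor:flow} fails.

\section{Preliminaries}\label{sec:prelim}

We write $\G_t$ for the heat kernel and $z=x-y$. Given $X^N$, we set $\mu_N=\mu_{X^N}$ and
\[
\av f=\frac1{N^2}\sum_{i\ne j}f(x_i,x_j).
\]
Functions of one variable are evaluated at $x_i-x_j$. We use two standard facts.

First, let $\mu_N\to\mu$ narrowly. Let $f$ be continuous off the diagonal and bounded on each set $\{|z|\ge\eps\}$. If $\lim_{\eps\to0}\limsup_N\av{(1+|f|)\mathbf 1_{|z|<\eps}}=0$, then $\av f\to\iint f\,d\mu\,d\mu$, as one sees by cutting off near the diagonal.

Second, for all kernels in Theorem~\ref{thm:particles}, the interaction form is strictly positive on nonzero differences of measures in $\mathcal P_2$ with finite energy \cite{Lan,CS23}. Write $V=W*\mu+U$. Then
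\[
\E(\nu)-\E(\mu)=\int V\,d(\nu-\mu)+\frac12\iint W\,d(\nu-\mu)\,d(\nu-\mu),
\]
and so, for $\mu\in\mathcal P_2$ of finite energy,
\begin{equation}\label{eq:EL}
V\ge c\ \text{ in }\R^d\quad\text{and}\quad V=c\ \ \mu\text{-a.e.}\qquad\Longrightarrow\qquad\mu=\overline\mu .
\end{equation}

The next lemma replaces the continuity of the steady state.

\begin{lemma}\label{lem:orth}
Let $0<\sigma\le1$, $0\le\rho\in H^{1-\sigma}$ and $g\in H^\sigma$. If $\rho g=0$ a.e., then $\langle\nabla\rho,g\rangle=0$ in the duality between $H^{-\sigma}$ and $H^\sigma$.
\end{lemma}

\begin{proof}
The positive and negative parts of $g$ belong to $H^\sigma$, so we may assume $g\ge0$. The function $c(h)=\int\rho(x+h)g(x)\,dx$ is $C^1$, because $|\xi||\widehat\rho||\widehat g|$ is integrable. It is nonnegative and $c(0)=0$. Hence $0=\nabla c(0)=\langle\nabla\rho,g\rangle$.
\end{proof}

We now introduce the kernel behind \eqref{hs}. Let $k$ be a standard Gaussian vector, $P(k)=|k|^2I-k\otimes k$ and $g(z)=e^{-|z|^2/2}$. Define
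\begin{gather}
S(z)=\mathbb E\big[(1-\cos k\cdot z)P(k)\big]=(d-1)(1-g)I+g\,(|z|^2I-z\otimes z),\label{eq:S}\\
F_\eps(z)=-S(z/\eps):D^2W(z)=\eps^{-s-2}F_1(z/\eps).\notag
\end{gather}

\begin{lemma}\label{lem:F}
For $W$ as in \eqref{eq:W} we have $|F_1(z)|\le C|z|^{-s}\min(1,|z|^{-2})$, so $F_1\in L^1$. Moreover,
\begin{gather}
F_1(z)=s(s+1)W(z)-\tfrac{d+1}2|z|^2\Delta W(z)+O(|z|^{2-s})\qquad(z\to0),\label{eq:F0}\\
\widehat{F_\eps}(\xi)=\mathbb E\Big[\xi\cdot P(k)\xi\ \big(\widehat W(\xi)-\widehat W(\xi+k/\eps)\big)\Big].\label{eq:Fhat}
\end{gather}
For $\xi\ne0$, the last expression tends to $(d-1)|\xi|^2\widehat W(\xi)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The matrix $S$ is bounded, and $S(z)=\frac{d+1}2|z|^2I-z\otimes z+O(|z|^4)$. Since $z\cdot D^2Wz=s(s+1)W$, this gives the bound and \eqref{eq:F0}.

Write $P(k)=\sum a\otimes a$, where $a$ runs over an orthogonal basis of $k^\perp$ with $|a|=|k|$. For such $a$,
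\[
(1-\cos k\cdot z)(a\cdot\nabla)^2W=(a\cdot\nabla)^2\big[(1-\cos k\cdot z)W\big].
\]
This also holds in distributions, since the bracket is in $W^{2,1}_{\rm loc}$. Taking Fourier transforms, averaging in $k$ and rescaling gives \eqref{eq:Fhat}. Finally, $\mathbb EP(k)=(d-1)I$ and $\mathbb E\big[|k|^2|\widehat W(\xi+k/\eps)|\big]\le C\eps^{2\sigma}$.
\end{proof}

Thus \eqref{hs} says that the leading singularity of $F_1$ is positive and that $\widehat{F_1}\ge0$.

\begin{proposition}\label{prop:open}
There are $m\in\mathbb N$ and $\eps_*>0$, depending on $d$ and $s$, with the following property. If for some invertible $M$ the angular profile of $W\circ M$ is within $\eps_*$ of $1$ in $C^m(\mathbb S^{d-1})$, then \eqref{hl} and \eqref{hs} hold.
\end{proposition}

\begin{proof}
Condition \eqref{hl} is invariant under linear changes of variables, so we take $M=I$. The map $\Omega\mapsto\widetilde\Omega$ is diagonal in spherical harmonics, with multipliers of polynomial growth. For large $m$, therefore, $\widetilde\Omega$ is close to a positive constant in any prescribed Sobolev norm. Then \eqref{hl} follows from \cite[Proposition 8]{CGPS}.

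For $W=|z|^{-s}$, the leading term in \eqref{eq:F0} is $\frac s2(d-1)(d-s)|z|^{-s}$. So the first inequality in \eqref{hs} holds for this kernel and for nearby ones.

For the second inequality, note that $\dv S=0$ and $Sz=(d-1)(1-g)z$. Hence, for $W=|z|^{-s}$,
\[
F_1=s(d-1)\dv\big(z|z|^{-s-2}(1-g)\big)=c\int_0^\infty\dv\big(ze^{-t|z|^2}\big)\,n(t)\,dt,
\]
where $c>0$ and $n(t)=t^{s/2}-(t-\frac12)_+^{s/2}\ge c'\min(t^{s/2},t^{s/2-1})$. The Fourier transform of $\dv(ze^{-t|z|^2})$ is $(\pi/t)^{d/2}\frac{|\xi|^2}{2t}e^{-|\xi|^2/4t}\ge0$. Keeping only $|\xi|^2\le t\le2|\xi|^2$, we get
\begin{equation}\label{eq:margin}
\widehat{F_1}(\xi)\ge c\,|\xi|^{-2\sigma}\min(|\xi|^2,1).
\end{equation}

Now let $\Theta$ be homogeneous of degree $-2\sigma$ with $\|\Theta\|_{C^2(\mathbb S^{d-1})}\le1$. We claim that
\[
\big|\mathbb E\big[\xi\cdot P(k)\xi\,(\Theta(\xi)-\Theta(\xi+k))\big]\big|\le C|\xi|^{-2\sigma}\min(|\xi|^2,1).
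\]
For $|\xi|\le1$ this follows from $\mathbb E\big[|k|^2|\xi+k|^{-2\sigma}\big]\le C$. For $|\xi|\ge1$, the region $|k|>|\xi|/2$ contributes $O(e^{-|\xi|^2/16})$. On $|k|\le|\xi|/2$, the symmetry $k\mapsto-k$ turns the difference into a second difference, which is $O(|k|^2|\xi|^{-2\sigma-2})$. This proves the claim. Together with \eqref{eq:margin}, it gives $\widehat{F_1}\ge0$ when $\widetilde\Omega$ is close to a positive constant in $C^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:steady}}\label{sec:steady}

Let $\rho$ be a steady state. We prove that $\rho=\overline\mu$. The existence of a steady state follows from Section~\ref{sec:particles}, applied to global minimizers of $H_N$.

Set
\[
Z=x\cdot v-\Phi(v),\qquad b(x)=\nabla\Phi(\nabla U(x))-x=D^2U(x)^{-1}\nabla U(x).
\]
By \eqref{eq:steady}, $Z=0$ a.e.\ on $\{\rho>0\}$. The bounds on $D^2U$ give $|w|^2/\Lambda\le\Phi(w)\le|w|^2/\lambda$.

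\medskip
\noindent\textbf{Step 1: A Kato inequality.}
Let $\beta$ be smooth, concave and nondecreasing, with $\beta(0)=0$ and $\beta''$ compactly supported. We claim that for $0\le\phi\in C_c^\infty$,
\begin{equation}\label{eq:kato}
\int\beta(Z)\,L\phi\ \ge\ -\beta'(0)\int\rho\,\big(\dv(\phi b)+2\sigma\phi\big).
\end{equation}

Let $\rho_t=\G_t*\rho$, $v_t=\G_t*v$ and $Z_t=x\cdot v_t-\Phi(v_t)$. Then $Lv_t=-\nabla\rho_t$. Since $(1+|x|)^{1-d-2\sigma}\in L^2$, we have $Z_t\to Z$ in $L^1((1+|x|)^{-d-2\sigma}dx)$, and the integrals below converge at infinity. From the kernel representation,
\[
L(x\cdot v_t)-x\cdot Lv_t=\pv\int h\cdot v_t(x-h)K_L(h)\,dh .
\]
The Fourier transform of the right-hand side is
\[
-i\nabla\psi\cdot\widehat{v_t}=-\frac{\xi\cdot\nabla\psi}{\psi}\,\widehat{\rho_t}=-2\sigma\widehat{\rho_t},
\]
because $\psi$ is homogeneous of degree $2\sigma$. Convexity of $\Phi$ and positivity of $K_L$ give $L\Phi(v_t)\le\nabla\Phi(v_t)\cdot Lv_t$. Likewise $L\beta(Z_t)\ge\beta'(Z_t)LZ_t$. Therefore
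\begin{equation}\label{eq:katot}
\int\beta(Z_t)L\phi\ge\int\Gamma(x,v_t)\cdot\nabla\rho_t-2\sigma\int\phi\,\beta'(Z_t)\rho_t,
\end{equation}
where
\[
\Gamma(x,w)=\phi(x)\,\beta'\big(x\cdot w-\Phi(w)\big)\big(\nabla\Phi(w)-x\big).
\]

For $x\in\supp\phi$, the factor $\beta''(x\cdot w-\Phi(w))$ vanishes when $|w|$ is large. Hence $|\nabla_w\Gamma|\le C$ and $|\nabla_x\Gamma|\le C(1+|w|)$. It follows that $\Gamma(\cdot,v_t)$ is bounded in $H^\sigma$ and converges to $\Gamma(\cdot,v)$ in $L^2$, and thus weakly in $H^\sigma$. Since $\nabla\rho_t\to\nabla\rho$ strongly in $H^{-\sigma}$, the right-hand side of \eqref{eq:katot} tends to
\[
\langle\nabla\rho,\Gamma(\cdot,v)\rangle-2\sigma\beta'(0)\int\phi\rho .
\]
On $\{\rho>0\}$ we have $\Gamma(x,v)=\Gamma(x,\nabla U(x))=\beta'(0)\phi b$. By Lemma~\ref{lem:orth}, applied to each component of the difference, we may replace $\Gamma(\cdot,v)$ by $\beta'(0)\phi b\in C^1_c$ in the duality product. This proves \eqref{eq:kato}.

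\medskip
\noindent\textbf{Step 2: $Z\ge0$.}
Choose $\beta$ equal to zero on $[0,\infty)$ and negative on $(-\infty,0)$, and set $q=-\beta(Z)$. Then $0\le q\le C(|x||v|+|v|^2)$. By \eqref{eq:kato}, $\int qL\phi\le0$ for all $0\le\phi\in C_c^\infty$.

Let $0\le\chi\in C_c^\infty$ and $f=W*\chi$. Then $f\ge0$, $Lf=\chi$ and $|D^jf|\le C_j(1+|x|)^{-s-j}$. Let $\theta_R(x)=\theta(x/R)$ be a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. For large $R$,
\[
\big|L\big((1-\theta_R)f\big)\big|\le Ck_R,\qquad k_R(x)=R^{-d}(1+|x|/R)^{-d-2\sigma}.
\]
Indeed, on $B_{4R}$ this follows from $|D^j((1-\theta_R)f)|\le CR^{-s-j}$ for $j=0,2$ and from $s+2\sigma=d$. Outside $B_{4R}$, the left-hand side equals $|L(\theta_Rf)|$, which is at most $CR^{d-s}|x|^{-d-2\sigma}$.

Taking $\phi=\theta_Rf$, we obtain
\[
\int q\chi\le C\int k_R\,\big(|x||v|+|v|^2\big).
\]
The functions $|x|k_R$ tend to zero uniformly and have $L^2$ norm $CR^{1-d/2}\le C$, so they tend to zero weakly in $L^2$. As $v\in L^2$, the right-hand side tends to zero. Thus $q=0$, that is, $Z\ge0$.

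\medskip
\noindent\textbf{Step 3: Monotonicity of the density.}
Choose $\beta$ bounded on $[0,\infty)$ with $\beta'(0)=1$, and apply \eqref{eq:kato} to $\delta\beta(\cdot/\delta)$. Since $Z\ge0$ and $L\phi\in L^1$, the left-hand side is $O(\delta)$. Letting $\delta\to0$ gives
\[
b\cdot\nabla\rho\le2\sigma\rho\quad\text{in distributions.}
\]
The map $y=\nabla U(x)$ is a $C^2$ diffeomorphism of $\R^d$, and it turns $b\cdot\nabla_x$ into $y\cdot\nabla_y$. Write $\widetilde\rho(y)=\rho(x)$. For a.e.\ direction $e$, the function $r\mapsto r^{-2\sigma}\widetilde\rho(re)$ is then nonincreasing. Hence, up to a null set, $\{\widetilde\rho>0\}$ meets almost every ray in an interval starting at the origin.

\medskip
\noindent\textbf{Step 4: Monotonicity of the potential.}
From $|v|^2/\Lambda\le\Phi(v)\le x\cdot v$ we get $|v|\le\Lambda|x|$. So $V=W*\rho+U$ has a locally Lipschitz representative. This representative equals $V$ at every point, because $\G_t*W\le CW$ implies $\G_t*W*\rho\to W*\rho$ pointwise.

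By convexity of $\Phi$,
\[
\Phi(v)\ge\Phi(\nabla U)+(x+b)\cdot(v-\nabla U)=x\cdot v-b\cdot\nabla V .
\]
Thus $b\cdot\nabla V\ge Z\ge0$. In the variable $y$, the function $V$ is therefore nondecreasing along rays, and so $V\ge V(0)$.

Also $\nabla V=0$ a.e.\ on $\{\rho>0\}$. By Step 3, $V=V(0)$ a.e.\ on this set. Now \eqref{eq:EL} gives $\rho=\overline\mu$, and Step 3 gives the star-shapedness. \qed

\begin{remark}\label{rem:coulomb}
The proof also applies to the Coulomb kernels of Theorem~\ref{thm:particles}(iii), provided that $\rho$ is bounded with compact support. Then $\sigma=1$, the operator $L$ is elliptic of second order with constant coefficients, and $v$ is continuous and in $H^1_{\rm loc}$. Step 1 follows from the product and chain rules, and Steps 3 and 4 are unchanged. In Step 2 we have $\liminf_{|x|\to\infty}Z\ge0$. Thus $q$ is a nonnegative continuous subsolution that tends to zero at infinity, and $q=0$.
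\end{remark}

\section{Proof of Theorem \ref{thm:particles}}\label{sec:particles}

It suffices to prove the conclusion along some subsequence of any given subsequence. In all four cases $X^N$ is a critical point, so for every vector field $\eta$,
\begin{equation}\label{eq:first}
\tfrac12\av{\nabla W(z)\cdot(\eta(x)-\eta(y))}+\int\eta\cdot\nabla U\,d\mu_N=0 .
\end{equation}
Stability means that for every $\eta$,
\begin{equation}\label{eq:second}
\tfrac12\av{D^2W(z)[\eta(x)-\eta(y),\eta(x)-\eta(y)]}+\int D^2U[\eta,\eta]\,d\mu_N\ge0 .
\end{equation}

In cases (i) and (ii), the choice $\eta(x)=x$ gives
\begin{equation}\label{eq:virial}
\lambda\int|x|^2d\mu_N\le\int x\cdot\nabla U\,d\mu_N=\frac s2\av W .
\end{equation}
In these two cases we first show that, along a subsequence,
\begin{equation}\label{eq:C}
\mu_N\to\rho\in\mathcal P_2\cap H^{1-\sigma}\ \text{ narrowly},\qquad
\lim_{\eps\to0}\limsup_{N\to\infty}\av{|z|^{-s}\mathbf 1_{|z|<\eps}}=0 .
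\end{equation}

\subsection{Compactness in case (i)}

Let $r=cN^{-\sigma/d}$. Fix a smooth even probability density $\chi$ supported in $B_1$, and let $\chi_r=r^{-d}\chi(\cdot/r)$. We displace the particles independently according to $\chi_r$ and take the expectation of $H_N$. Minimality gives $\av W\le\av{W*\chi_r*\chi_r}+\Lambda r^2$. Adding the nonnegative diagonal terms,
\begin{equation}\label{eq:upper}
\av W\le(2\pi)^{-d}\int\widehat W(\xi)\,\widehat\chi(r\xi)^2|\widehat{\mu_N}|^2\,d\xi+\Lambda r^2 .
\end{equation}

By \eqref{eq:heat}, $W$ is bounded below by $W^r=\int_{r^2}^\infty p_t\,dt$, whose Fourier transform is $\widehat We^{-r^2\psi}$. By scaling, $W^r(0)/N=Cr^{-s/\sigma}/N=C'r^2$. Hence
\[
\av W\ge(2\pi)^{-d}\int\widehat We^{-r^2\psi}|\widehat{\mu_N}|^2\,d\xi-C'r^2 .
\]
Subtracting the two bounds, we obtain
\begin{equation}\label{eq:mult}
\int\widehat W\,m_r\,|\widehat{\mu_N}|^2\,d\xi\le Cr^2,\qquad m_r(\xi)=e^{-r^2\psi(\xi)}-\widehat\chi(r\xi)^2 .
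\end{equation}

Since $\widehat\chi(\xi)^2\le1-c_0\min(|\xi|^2,1)$, we have
\[
m_r\ge r^2\big(c_0\min(|\xi|^2,r^{-2})-\psi\big).
\]
Choose $R_0$ and $R_N=c_1r^{-1/\sigma}$, with $R_0$ and $c_1$ independent of $N$, so that $\psi\le\frac{c_0}2\min(|\xi|^2,r^{-2})$ for $R_0\le|\xi|\le R_N$. The region $|\xi|<R_0$ contributes at least $-Cr^2$ to \eqref{eq:mult}. So does the region $|\xi|>R_N$, because
\begin{equation}\label{eq:tail}
\int_{|\xi|>R_N}\widehat W\,\widehat\chi(r\xi)^2\,d\xi=O(r^2).
\end{equation}
Here we use that $\widehat\chi$ decays rapidly and that $rR_N=c_1r^{1-1/\sigma}$ is a negative power of $r$. Therefore
\begin{equation}\label{eq:band}
\int_{R_0\le|\xi|\le R_N}\widehat W\min(|\xi|^2,r^{-2})\,|\widehat{\mu_N}|^2\,d\xi\le C .
\end{equation}

From \eqref{eq:upper}, \eqref{eq:tail} and \eqref{eq:band}, for every $R\ge R_0$,
\[
\av W\le(2\pi)^{-d}\int_{|\xi|\le R}\widehat W|\widehat{\mu_N}|^2\,d\xi+CR^{-2}+Cr^2 .
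\]
In particular $\av W$ is bounded. By \eqref{eq:virial}, a subsequence of $\mu_N$ converges narrowly to some $\rho\in\mathcal P_2$. Fatou's lemma in \eqref{eq:band} gives $\rho\in H^{1-\sigma}$.

Letting $N\to\infty$ and then $R\to\infty$ gives $\limsup\av W\le\iint W\rho\rho<\infty$. For each $T$, on the other hand, $\av{\min(W,T)}\to\iint\min(W,T)\rho\rho$. Hence
\[
\limsup_N\av{(W-T)_+}\le\iint(W-T)_+\,\rho\rho,
\]
which tends to zero as $T\to\infty$. This proves \eqref{eq:C}.

\subsection{Compactness in case (ii)}

Statement \eqref{eq:C} is invariant under linear changes of variables, and in this subsection we use only the bounds on $D^2U$. We may therefore take $M=I$ in \eqref{hs}.

Insert the shear waves $\eta=a\cos(k\cdot x/\eps)$ and $\eta=a\sin(k\cdot x/\eps)$, with $a\perp k$, in \eqref{eq:second}. Adding the two inequalities gives
\[
-\av{\big(1-\cos(k\cdot z/\eps)\big)D^2W(z)[a,a]}\le\Lambda|a|^2 .
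\]
We sum over $a$ as in Lemma~\ref{lem:F} and average over $k$. The result is
\begin{equation}\label{eq:shear}
\av{F_\eps}\le\Lambda d(d-1)\qquad\text{for all $N$ and all $\eps>0$.}
\end{equation}

By \eqref{eq:F0} and \eqref{hs}, there are $r_0,c>0$ such that $F_\eps\ge c\eps^{-2}|z|^{-s}$ for $|z|\le r_0\eps$. For $|z|>r_0\eps$ we have $F_\eps\ge-C(\eps+|z|)^{-s-2}$. Thus \eqref{eq:shear} implies
\begin{equation}\label{eq:near}
\av{|z|^{-s}\mathbf 1_{|z|\le r_0\eps}}\le C\eps^2+C\av{\eps^2(\eps+|z|)^{-s-2}} .
\end{equation}
Taking $\eps=1$ shows that $\av W$ is bounded. By \eqref{eq:virial}, a subsequence of $\mu_N$ converges narrowly to some $\mu\in\mathcal P_2$, and $\iint|z|^{-s}d\mu\,d\mu<\infty$ by lower semicontinuity.

For fixed $\eps$, the kernel on the right of \eqref{eq:near} is bounded and continuous, so we can let $N\to\infty$. This kernel is at most $|z|^{-s}$, and it tends to zero off the diagonal as $\eps\to0$. Dominated convergence gives the second part of \eqref{eq:C}.

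We can now pass to the limit in \eqref{eq:shear}, which gives
\[
(2\pi)^{-d}\int\widehat{F_\eps}\,|\widehat\mu|^2\,d\xi=\iint F_\eps\,d\mu\,d\mu\le\Lambda d(d-1).
\]
To justify the equality, replace $F_\eps$ by $\G_t*F_\eps$ and let $t\to0$. On the right we use $|\G_t*F_\eps|\le C_\eps|z|^{-s}$ and dominated convergence. On the left we use $\widehat{F_\eps}\ge0$ and monotone convergence. Finally, Fatou's lemma as $\eps\to0$ and Lemma~\ref{lem:F} yield $\int|\xi|^2\widehat W|\widehat\mu|^2\,d\xi<\infty$. Hence $\mu$ has a density $\rho\in H^{1-\sigma}$.

\subsection{Identification of the limit in cases (i) and (ii)}

For $\eta\in C_c^\infty$, the kernel in \eqref{eq:first} is $O(|z|^{-s})$. By \eqref{eq:C},
\begin{equation}\label{eq:weak}
\tfrac12\iint\nabla W(x-y)\cdot(\eta(x)-\eta(y))\,\rho(x)\rho(y)+\int\rho\,\eta\cdot\nabla U=0 .
\end{equation}
If $W$ is replaced by $\G_t*W$, the first term equals $-\int\rho\,\eta\cdot(\G_t*v)$. By scaling, $|\nabla\G_t*W|\le C|z|^{-s-1}$ uniformly in $t$. Also $\G_t*v\to v$ in $L^2$. So the first term of \eqref{eq:weak} equals $-\int\rho\,\eta\cdot v$. Thus $\rho$ is a steady state, and $\rho=\overline\mu$ by Section~\ref{sec:steady}.

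By \eqref{eq:C}, $\av W\to\iint W\rho\rho$. Taking $\eta=x\theta_R$ in \eqref{eq:weak} and letting $R\to\infty$ gives $\int x\cdot\nabla U\,\rho=\frac s2\iint W\rho\rho$. Comparing with \eqref{eq:virial}, we find
\[
\int x\cdot\nabla U\,d\mu_N\to\int x\cdot\nabla U\,d\overline\mu .
\]
As $x\cdot\nabla U\ge\lambda|x|^2$, the second moments of $\mu_N$ are uniformly integrable. This gives convergence in $W_2$ and convergence of the energies.

\subsection{The Coulomb case (iii)}

The nonnegative matrix $ND^2H_N$ has off-diagonal blocks $-\frac1ND^2W(x_i-x_j)$ and diagonal blocks
\begin{equation}\label{eq:block}
B_i=D^2U(x_i)+\frac1N\sum_{j\ne i}D^2W(x_i-x_j)\ge0 .
\end{equation}
With $A=(M^TM)^{-1}$ we have $\operatorname{tr}(AD^2W)=0$. Hence $\operatorname{tr}(AB_i)\le C$, and so $|B_i|\le C$. Nonnegativity of the full matrix then bounds the off-diagonal blocks. Since $|D^2W(z)|\ge c|z|^{-d}$, we obtain
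\[
|x_i-x_j|\ge cN^{-1/d}\qquad(i\ne j).
\]
Consequently, for all $i$ and $r>0$,
\[
\frac1N\sum_{j\ne i}|x_i-x_j|^{1-d}\,\mathbf 1_{|x_i-x_j|\le r}\le Cr .
\]
The force balance now gives $|\nabla U(x_i)|\le C$, so the particles stay in a fixed ball. By the separation, every narrow limit of $\mu_N$ has a bounded density $\rho$ with compact support. The last display lets us pass to the limit in \eqref{eq:first} and in the energy. Thus $\rho$ satisfies \eqref{eq:steady}, and $\rho=\overline\mu$ by Remark~\ref{rem:coulomb}.

\subsection{The sub-Coulomb case (iv)}

Here $\nabla W=-z|z|^{-s-2}$ and $\Delta W=-\kappa|z|^{-s-2}$, with $\kappa=d-2-s>0$.

\medskip
\noindent\textbf{Step 1: Passage to the limit.}
Taking the trace in \eqref{eq:block} gives
\[
\frac1N\sum_{j\ne i}|x_i-x_j|^{-s-2}\le\frac d\kappa .
\]
The force balance gives $|x_i|\le\frac1N\sum_{j\ne i}|x_i-x_j|^{-s-1}$. If $s\ge-1$, this is at most $1+d/\kappa$. If $s<-1$, then $R=\max|x_i|$ satisfies $R\le(2R)^{-s-1}$, with exponent less than $1$. In both cases the particles stay in a fixed ball.

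Let $\mu$ be a narrow limit. Then $\iint|z|^{-s-2}d\mu\,d\mu<\infty$, and we can pass to the limit with every kernel that is continuous off the diagonal and $o(|z|^{-s-2})$ near it. This covers the energy, \eqref{eq:first} and \eqref{eq:second}. Write $\nabla V=x+\nabla W*\mu$ and $D^2V=I+D^2W*\mu$, both in $L^1(\mu)$. We obtain $\nabla V=0$ $\mu$-a.e.\ and, for Lipschitz $\eta$,
\[
Q(\eta):=\int D^2V[\eta,\eta]\,d\mu-\iint D^2W(x-y)[\eta(x),\eta(y)]\,d\mu\,d\mu\ge0 .
\]

Add these inequalities for $\eta=a(x)\cos k\cdot x$ and $\eta=a(x)\sin k\cdot x$, and average over a centred Gaussian $k$ of covariance $TI$. The double integral acquires the factor $e^{-T|z|^2/2}$, so it vanishes as $T\to\infty$. Since the Lipschitz field $a$ is arbitrary, $D^2V\ge0$ $\mu$-a.e.

\medskip
\noindent\textbf{Step 2: Radial symmetry.}
Let $J$ be an antisymmetric matrix. Then $D^2W(z)[Jz,Jz]=\nabla W(z)\cdot J^TJz$, and so $Q(Jx)=\int J^TJx\cdot\nabla V\,d\mu=0$. By Step 1,
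\[
-\iint D^2W(x-y)[Jx,Jy]\,d\mu\,d\mu\le0 .
\]
We have $D^2W=c\int_0^\infty D^2\big(e^{-t|z|^2}\big)t^{s/2-1}dt$ with $c>0$, and the integral of the absolute value is $O(|z|^{-s-2})$. By Fubini's theorem, the left-hand side above is a positive multiple of
\[
\int_0^\infty t^{(s-d)/2-1}\int e^{-|\xi|^2/4t}\,\big|\xi\cdot\widehat{Jx\,\mu}\big|^2\,d\xi\,dt .
\]
Hence $\dv(Jx\,\mu)=0$ for every $J$, and $\mu$ is radial.

\medskip
\noindent\textbf{Step 3: Conclusion.}
Let $w=|\cdot|^{-s-2}*\mu$, so that $\Delta V=d-\kappa w$. By Step 1 and lower semicontinuity, $w\le d/\kappa$ on $\supp\mu$.

If $s\ge d-4$, Frostman's maximum principle \cite[Theorem 1.10]{Lan} applies. It states that for a kernel $|x|^{-\gamma}$ with $\gamma>0$ and $d-2\le\gamma<d$, an upper bound for the potential on the support holds everywhere. So $\Delta V\ge0$ in $\R^d$. If $s<d-4$, then $w$ is radial and superharmonic, hence nonincreasing in $|x|$. It is finite at the origin, whether or not $0\in\supp\mu$.

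Let $R_0\le R_1$ be the smallest and largest radii in $\supp\mu$. In both cases $w$ is bounded, so $V\in C^1$ and $V'(R_0)=V'(R_1)=0$. In both cases $\Delta V$ is negative on a possibly empty centred ball contained in $B_{R_0}$, and nonnegative elsewhere. Therefore
\[
r^{d-1}V'(r)=\int_0^rt^{d-1}\Delta V\,dt
\]
is nonpositive on $[0,R_0]$, zero on $[R_0,R_1]$, and nonnegative beyond $R_1$. So $V$ equals its minimum on $\supp\mu$, and $\mu=\overline\mu$ by \eqref{eq:EL}. \qed

\section{Proofs of Corollary \ref{cor:flow} and Theorem \ref{thm:pde}}\label{sec:flows}

\begin{proof}[Proof of Corollary \ref{cor:flow}]
Since $s\ge0$, the sublevel sets of $H_N$ are compact subsets of the set of configurations with distinct points, where $H_N$ is analytic. Solutions are therefore global. By \L ojasiewicz's theorem on bounded trajectories of analytic gradient flows \cite{Loj}, each of them converges to a critical point.

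The rest is the standard argument for avoiding saddles \cite{LSJR}. Consider a critical point at which $D^2H_N$ has a negative eigenvalue. By the centre-stable manifold theorem \cite[Theorem III.7]{Shub}, it has a neighbourhood $B$ such that the points whose forward orbit stays in $B$ lie in a $C^1$ submanifold of positive codimension. Countably many such neighbourhoods cover all these critical points. The flow maps at integer times are local diffeomorphisms, so the initial data converging to one of these points form a null set.

Theorem~\ref{thm:particles} applies to every sequence of stable equilibria. Its conclusion is therefore uniform over them, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
Write $\mathcal H(u)=\int u\log u$ and $\|u\|_*^2=(2\pi)^{-d}\int|\xi|^2\widehat W|\widehat u|^2\,d\xi$. We use the following facts from \cite[Theorem 1 and Section 7]{CGPS}. The curve $u$ is continuous in $W_2$ and solves the continuity equation with velocity $v-\nabla U$. Its second moments are bounded, and $D(t)=\int u|v-\nabla U|^2$ is integrable on $(0,\infty)$. Finally, $u$ is a weak limit in $L^2(0,T;H^{1-\sigma})$, for every $T$, of piecewise constant minimizing movements $(u^k_\tau)$ satisfying
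\begin{equation}\label{eq:entropy}
\mathcal H(u_\tau^k)+\tau\|u_\tau^k\|_*^2\le\mathcal H(u_\tau^{k-1})+d\Lambda\tau,\qquad\mathcal H(u^k_\tau)\ge-C .
\end{equation}

By Jensen's inequality, $\mathcal H(u)\le\log\|u\|_{L^2}^2\le\log(C+C\|u\|_*^2)$. So there is $C_1$ such that $\mathcal H(u)>C_1$ implies $\|u\|_*^2\ge d\Lambda$. By induction, \eqref{eq:entropy} gives $\mathcal H(u^k_\tau)\le\max\{\mathcal H(u_0),C_1\}$ for all $k$. Summing \eqref{eq:entropy} over a time interval and letting $\tau\to0$, we get
\[
\sup_{t\ge0}\int_t^{t+1}\|u\|_{H^{1-\sigma}}^2<\infty .
\]

Let $t_n\to\infty$. By Chebyshev's inequality, there are $t_n'\in[t_n,t_n+1]$ such that $u(t_n')$ is bounded in $H^{1-\sigma}$ and $D(t_n')\to0$. Along a subsequence, $u(t_n')$ converges narrowly and in $L^2_{\rm loc}$ to some $\rho\in\mathcal P_2\cap H^{1-\sigma}$. The corresponding fields $v_n$ converge weakly in $L^2$ to $-\nabla W*\rho$. Since
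\[
\|u(t_n')(v_n-\nabla U)\|_{L^1}\le D(t_n')^{1/2}\to0,
\]
the limit is a steady state, and $\rho=\overline\mu$ by Theorem~\ref{thm:steady}. The continuity equation gives $W_2^2(u(t_n),u(t_n'))\le\int_{t_n}^{t_n+1}D\to0$; see \cite[Theorem 8.3.1]{AGS}. Hence $u(t_n)\to\overline\mu$ along the subsequence. As $(t_n)$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:traps}}\label{sec:traps}

\begin{proof}[Proof of (i)]
Since $-\tau\cdot\nabla W(\tau)=sW(\tau)>0$, there is a positive definite $Q$ with $Q\tau=-\nabla W(\tau)$. For any $Q$ as in the statement, let $X^N$ minimize $H_N$ among configurations on $\R\tau$. By homogeneity and evenness of $W$, each $\nabla_{x_i}H_N(X^N)$ is parallel to $Q\tau$. By minimality it is orthogonal to $\tau$. As $\tau\cdot Q\tau>0$, it vanishes.

Moreover, $D^2W(t\tau)=|t|^{-s-2}D^2W(\tau)\ge0$ for $t\ne0$. Together with $Q>0$, this shows that the Hessian in \eqref{eq:second} is positive definite.

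If $H_N(X^N)$ were bounded along a subsequence, a narrow limit of $\mu_N$ would be a probability measure on a line with finite energy. No such measure exists when $s\ge1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Omega=1-\frac12\cos2\theta$ and $\delta=2-s$. Then
\[
|x|^{s+2}\Delta W=\Omega''+s^2\Omega=s^2+\tfrac12(4-s^2)\cos2\theta,
\]
which is positive when $s^2>4/3$. At $e_1$, the gradient $\nabla W$ is parallel to $e_1$, and
\[
D^2W(e_1)=\operatorname{diag}\Big(\frac{s(s+1)}2,\ 2-\frac s2\Big)>0 .
\]

It remains to check \eqref{hl}. Applying $\partial_1^2-\partial_2^2$ and $\Delta$ to $|x|^{2-s}$ shows that $\widetilde\Omega(\varphi)$ is a positive multiple of $1+\eps\cos2\varphi$, where $\eps=\delta/(2s)$. Hence $1/\widetilde\Omega$ is a positive multiple of
\[
1+2\sum_{l\ge1}(-q)^l\cos2l\varphi,\qquad q=\frac{\eps}{1+\sqrt{1-\eps^2}}\sim\frac\delta8\quad(\delta\to0).
\]
By \cite[Lemma 7]{CGPS}, $\omega_L$ is a positive multiple of $T_\delta^{-1}[1/\widetilde\Omega]$, where $T_\delta$ is convolution with $|\cos|^\delta$ on the circle. In terms of rising factorials, the eigenvalue of $T_\delta$ on $\cos2l\theta$ is $(-1)^l(-\delta/2)_l/(1+\delta/2)_l$ times its eigenvalue on constants. So $\omega_L$ is a positive multiple of
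\[
1+2\sum_{l\ge1}q^l\,\frac{(1+\delta/2)_l}{(-\delta/2)_l}\,\cos2l\theta .
\]
As $\delta\to0$, the coefficient of $\cos2\theta$ tends to $-\frac12$. For $\delta\le1$, the quotient is at most $2^ll(l+1)/\delta$ in absolute value, so the terms with $l\ge2$ sum to $O(\delta)$. The series thus converges uniformly to $1-\frac12\cos2\theta>0$, and \eqref{hl} holds for small $\delta$.
\end{proof}

\begin{remark}
The construction in (i) also applies to the dislocation kernel $W=-\log|x|+\gamma x_1^2/|x|^2$ with isotropic quadratic confinement, for which $D^2W(e_2)=\operatorname{diag}(2\gamma-1,1)$. For $\frac12\le\gamma<1$, a vertical wall of $N$ particles is therefore a nondegenerate local minimizer for every $N$. The continuum minimizer in this range is uniform on a nondegenerate ellipse \cite{CMMRSV}. The limit of stable equilibria for $0<\gamma<\frac12$ is not determined by our results.
\end{remark}

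\end{document}
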